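\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{On the Extremal Statistical Properties of Localized Solutions of the Klein-Fock-Gordon Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an ideal gas of Klein-Fock-Gordon particles whose wave functions may be singular on an arbitrary stable system of parallel axes. The anomalous condensation temperature and conductivity predicted by Borghardt, Gokhfeld and Karpenko are obtained in the limit of a dense lattice of axes. Other lattices exceed both by unbounded factors, and we find the best possible values. The supremum of the condensation temperature is determined exactly; at low concentration $n$ it is asymptotic to $mc^{2}/\ln(\kappa^{3}/n)$, where $\kappa=mc/\hbar$. The largest number of low-energy states, heat capacity and high-frequency conductivity are found with sharp asymptotic constants, which are fixed by the densest packing of discs.
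\end{abstract}

\subsubsection*{1. Introduction}

The Klein-Fock-Gordon (KFG) equation for a particle of mass $m$,
\begin{equation}
\triangle\Psi=c^{-2}\Psi_{tt}+\kappa^{2}\Psi ,\qquad \kappa=mc/\hbar ,
\end{equation}
has solutions concentrated near a straight line,
\begin{equation}
\Psi=K_{0}(q\rho)\,e^{ikz-i\omega t},\qquad
\omega=c\sqrt{\kappa^{2}+k^{2}-q^{2}},\qquad 0<q\le\kappa .\label{loc}
\end{equation}
They have a square integrable singularity on the axis $\rho=0$, and their spectrum begins below $mc^{2}$. From now on $\hbar=c=m=1$, unless these constants are displayed.

Borghardt, Gokhfeld and Karpenko [$^{1}$] (see also [$^{2}$]) counted the states (\ref{loc}) by integrating over $q$. For an ideal gas of concentration $n$ they obtained
\begin{equation}
\mathcal N(\omega)=\frac{\omega^{3}}{6\pi^{2}},\quad
T_{C}=\Big(\frac{\pi^{2}n}{\zeta(3)}\Big)^{1/3},\quad
D\simeq\begin{cases} n/(3\pi^{2}n)^{1/3}, & T\ll n^{1/3},\\ n/3T, & T\gg n^{1/3}.\end{cases}\label{old}
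\end{equation}
Here $\mathcal N(\omega)$ is the number of states below $\omega$ per unit volume, and $T_{C}$ is the condensation temperature of bosons. The Drude weight $D$ gives the longitudinal conductivity $\sigma=ie^{2}D/\Omega$ of fermions at a high frequency $\Omega$. An ordinary dilute gas has only $T_{C}\sim n^{2/3}$ and $D\simeq n$.

This count needs a justification. The functions $K_{0}(q\rho)$ are positive, so no two of them are orthogonal. A self-adjoint problem admits only one $q$ per axis, and a bulk density of localized states requires many axes. We therefore allow any number of parallel axes, in any positions, each with its own $q$, and demand only that all frequencies be real. We show that (\ref{old}) is a limiting case of this model, and find how large each quantity can be. The answers are Eqs.~(\ref{supN}), (\ref{supT}) and (\ref{supD}).

Singular axes are point interactions in the transverse plane. Their theory, including the band structure of lattices, is standard [$^{3,4}$]. A homogenization limit is treated in [$^{5}$], and the optimization of the lowest eigenvalue in [$^{6}$]. It is known that bound states below the continuum assist Bose condensation [$^{7,8}$], and a Bose gas in an array of tubes was studied in [$^{9}$]. Our main step is a bound on the number of small eigenvalues by a packing density. It uses the ground state representation, which underlies earlier lower bounds on the first spectral gap [$^{10,11}$]. To our knowledge, the packing bound and the sharp limits derived from it are new.

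\subsubsection*{2. Dispersion relations}

Put $\Psi=\Phi(x)e^{ikz-i\omega t}$, with $x$ on a flat torus $\mathbb T=\mathbb R^{2}/\mathcal L$ of area $A$. An \textit{array} consists of distinct points $y_{1},\dots,y_{J}\in\mathbb T$ and numbers $q_{j}>0$. In the plane the kernels of $(1-\triangle)^{-1}$ and $(1-\triangle)^{-2}$ are
\[
G(x)=K_{0}(|x|)/2\pi ,\qquad B(x)=|x|K_{1}(|x|)/4\pi .
\]
Let $G_{\mathbb T}(x)=\sum_{l\in\mathcal L}G(x+l)$, and write $G\xi=\sum_{j}\xi_{j}G_{\mathbb T}(x-y_{j})$ for ``charges'' $\xi\in\mathbb C^{J}$. The transverse operator $H$ is defined by the usual quadratic form (cf.~[$^{4}$])
\begin{equation}
H[\Phi]=\|\nabla v\|^{2}+\|v\|^{2}+(\xi,\Gamma\xi),\qquad \Phi=v+G\xi,\quad v\in W^{1,2}(\mathbb T),\label{form}
\end{equation}
\[
\Gamma_{ij}=-G_{\mathbb T}(y_{i}-y_{j})\quad(i\ne j),\qquad
\Gamma_{jj}=-\frac{\ln q_{j}}{2\pi}-\sum_{l\ne0}G(l).
\]
It is self-adjoint and has discrete spectrum. Variation of (\ref{form}) gives
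\begin{equation}
H\Phi=(1-\triangle)v,\qquad v(y_{j})=(\Gamma\xi)_{j}.\label{op}
\end{equation}
The second relation says that $\Phi=\xi_{j}K_{0}(q_{j}|x-y_{j}|)/2\pi+o(1)$ near $y_{j}$, as in (\ref{loc}). Each eigenvalue $E$ of $H$ yields a branch $\omega=\sqrt{k^{2}+E}$. The array is \textit{stable} if $H\ge0$, which is equivalent to $\Gamma\ge0$.

A \textit{medium} is a thermodynamic limit of stable arrays. Precisely, the shortest period of $\mathcal L$ tends to infinity, and the lowest eigenvalue tends to some $\omega_{0}^{2}$, with $\omega_0\ge0$. The number of eigenvalues not exceeding $E$, divided by $A$, tends to a right-continuous function $N(E)$ at its points of continuity. No regularity of the arrangement is assumed. By the proof of (\ref{high}) below and Helly's theorem, every sequence of stable arrays on such tori has a subsequence of this kind. All suprema below are taken over all media, and the constants $C$ and the error terms do not depend on the medium.

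On the subspace $\xi=0$, of codimension $J$, the form (\ref{form}) is the free one. The min-max principle therefore gives
\begin{equation}
N_{0}(E)\le N(E)\le N_{0}(E)+\nu ,\qquad N_{0}(E)=(E-1)_{+}/4\pi ,\label{inter}
\end{equation}
where $\nu=\limsup J/A$. In particular, a fixed number of axes does not change the bulk density of states.

Our examples are triangular lattices $\Lambda$ of spacing $a$, on tori whose periods are large multiples of those of $\Lambda$. For them $\nu=2/(\sqrt3a^{2})$. We give all axes the same $q$, defined by
\begin{equation}
\ln(1/q)=\sum_{y\in\Lambda\setminus0}K_{0}(|y|).\label{tune}
\end{equation}
The Bloch wave $\xi_{y}=\xi e^{ip\cdot y}$ is then an eigenvector of $\Gamma$, with eigenvalue
\[
\Gamma(p)=\sum_{y\in\Lambda\setminus0}G(y)(1-\cos p\cdot y)\ge0 .
\]
Thus the lattice is stable and $\omega_{0}=0$.

Let $p$ lie in the first Brillouin zone, let $b$ run over the reciprocal lattice, and put $\lambda_{b}=1+|p+b|^{2}\ge\lambda_{0}$. For the Fourier coefficients of an eigenfunction, (\ref{op}) becomes
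\[
(\lambda_{b}-E)\Phi_{b}=\nu\xi,\qquad E\sum_{b}\Phi_{b}/\lambda_{b}=\Gamma(p)\xi .
\]
A solution with $\xi=0$ requires that two of the $\lambda_{b}$ equal $E$. Otherwise
\begin{equation}
\nu E\sum_{b}\frac{1}{\lambda_{b}(\lambda_{b}-E)}=\Gamma(p).\label{disp}
\end{equation}
On $[0,\lambda_{0})$ the left side increases from $0$ to $\infty$. The unique root $E(p)$ in this interval is the lowest band. All other eigenvalues are at least $1$.

Consider first $a\to0$. By Poisson summation,
\[
\frac{\Gamma(p)}{\nu}=\sum_{b}\Big[\frac1{1+|b|^{2}}-\frac{1/2}{1+|b+p|^{2}}-\frac{1/2}{1+|b-p|^{2}}\Big]=1-\frac1{\lambda_{0}}+O(a^{2}).
\]
Indeed, $|b+tp|\ge|b|/2$ for $|t|\le1$, so a term with $b\ne0$ is $O(|p|^{2}|b|^{-4})$. For $E$ in a fixed bounded interval there are no solutions with $\xi=0$, and the terms with $b\ne0$ in the sum in (\ref{disp}) add up to $O(a^{4})$. Hence $1/(\lambda_{0}-E)=1+O(a^{2})$. Only the lowest band enters the interval, and $E(p)=|p|^{2}+O(a^{2})$ there. Consequently
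\begin{equation}
N(E)\to E/4\pi\qquad(a\to0).\label{dense}
\end{equation}

For $a\to\infty$, Poisson summation gives $\nu\sum_{b}\lambda_{b}^{-2}=\sum_{y}B(y)e^{ip\cdot y}\to1/4\pi$. Equation (\ref{disp}) shows first that $E(p)\to0$, and then that $E(p)=(4\pi+o(1))\Gamma(p)$, uniformly in $p$. Since $\sum_{y\neq0}K_{0}(|y|)=(6+o(1))K_{0}(a)$, we have for large $a$
\begin{equation}
K_{0}(a)(1-\cos p\cdot y_{1})\le E(p)\le25K_{0}(a),\label{band}
\end{equation}
where $y_{1}$ is a shortest lattice vector. This narrow band holds $\nu$ states per unit area.

\subsubsection*{3. Density of states}

We now show that no stable array holds appreciably more states in so narrow an interval. Assume that the shortest period of the torus exceeds $1$. Given $s\ge1$, choose a maximal set of ``centres'' with mutual distances at least $1/2s$, and partition the torus into their Voronoi cells $Q$. Each cell lies within $1/2s$ of its centre and has area $|Q|\ge\pi/16s^{2}$. Put $M_{Q}=\sum_{y_{j}\in Q}|\xi_{j}|$.

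\textit{The norm.} Let $G_{s}=(s^{2}-\triangle)^{-1}$. The kernel of $G_{s}^{2}$ is the periodization of $s^{-2}B(sx)$, and $|\nabla\ln B|=K_{0}/K_{1}\le1$. Moving both arguments of this kernel within their cells therefore changes it by a factor of at most $e^{2}$. Replacing the point charges by the density $\varrho=\sum_{Q}M_{Q}1_{Q}/|Q|$, we obtain
\begin{equation}
\|G_{s}\xi\|^{2}\le e^{2}\|G_{s}\varrho\|^{2}\le\frac{e^{2}}{s^{4}}\|\varrho\|^{2}\le\frac{16e^{2}}{\pi s^{2}}\sum_{Q}M_{Q}^{2}.\label{norm}
\end{equation}

\textit{The energy.} The off-diagonal entries of $\Gamma$ are negative. By the Perron-Frobenius theorem, its lowest eigenvalue $\gamma$ has an eigenvector $w$ with all $w_{j}>0$. Stability means $\gamma\ge0$. Writing $\xi_{j}=w_{j}f_{j}$, we have the ground state representation
\begin{equation}
(\xi,\Gamma\xi)=\gamma|\xi|^{2}+\frac12\sum_{i\ne j}G_{\mathbb T}(y_{i}-y_{j})\,w_{i}w_{j}|f_{i}-f_{j}|^{2}.\label{gs}
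\end{equation}
Call $W_{Q}=\sum_{y_{j}\in Q}w_{j}$ the weight of a cell. Suppose that each cell $Q$ is assigned a cell $Q'$, possibly itself, such that
\begin{itemize}
\item[(i)] $W_{Q'}\ge W_{Q}$;
\item[(ii)] every point of $Q$ is within a distance $r$ of every point of $Q'$;
\item[(iii)] $Q'$ is neutral, that is, $\sum_{y_{j}\in Q'}\xi_{j}=0$.
\end{itemize}
By (iii) the cross terms vanish when the square below is expanded. By (i) and the Cauchy inequality,
\[
\sum_{y_{i}\in Q}\sum_{y_{j}\in Q'}w_{i}w_{j}|f_{i}-f_{j}|^{2}\ge W_{Q'}\sum_{y_{i}\in Q}w_{i}|f_{i}|^{2}\ge M_{Q}^{2}.
\]
Different cells $Q$ use different ordered pairs $(i,j)$, and $G_{\mathbb T}\ge K_{0}(r)/2\pi$ on these pairs by (ii). Thus (\ref{gs}) gives
\begin{equation}
(\xi,\Gamma\xi)\ge\frac{K_{0}(r)}{4\pi}\sum_{Q}M_{Q}^{2}.\label{en}
\end{equation}
The vector $w$, over which we have no control, has dropped out.

\textit{Low energies.} Take $s=1$ and a number $R>0$ smaller than the shortest period. Go through the cells in order of decreasing weight. Retain a cell if its centre is at least $R$ away from the centres of all cells retained before. A retained cell is assigned to itself. Any other cell is assigned to an earlier retained cell whose centre is closer than $R$. Then (i) and (ii) hold with $r=R+1$, and (iii) is one linear condition per retained cell.

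The retained centres, repeated periodically, have mutual distances at least $R$. By Thue's theorem [$^{12}$], such a planar set has density at most $2/(\sqrt3R^{2})$. Hence on a subspace of codimension at most $2A/(\sqrt3R^{2})$, Eqs.~(\ref{norm}) and (\ref{en}) give
\[
\|\Phi\|^{2}\le(\|v\|+\|G\xi\|)^{2}\le\Big(1+\frac{64e^{2}}{K_{0}(R+1)}\Big)H[\Phi]\le\frac{474}{K_{0}(R+1)}H[\Phi].
\]
By the min-max principle, \textit{every medium satisfies}
\begin{equation}
N\Big(\frac{K_{0}(R+1)}{500}\Big)\le\frac{2}{\sqrt3\,R^{2}}\qquad\text{for all }R>0.\label{pack}
\end{equation}
By (\ref{band}), a lattice of large spacing has $N(25K_{0}(a))=2/(\sqrt3a^{2})$. Since $K_{0}(R)\sim\sqrt{\pi/2R}\,e^{-R}$, the two estimates together give
\begin{equation}
\sup N(\varepsilon)=\frac{2}{\sqrt3}\Big[\ln\frac1\varepsilon-\frac12\ln\ln\frac1\varepsilon+O(1)\Big]^{-2},\qquad\varepsilon\to0.\label{edge}
\end{equation}

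\textit{High energies.} For any $s\ge1$ take $Q'=Q$ and $r=1$. Require every cell to be neutral, and require the Fourier coefficients of $\Phi$ with $|p|\le s$ to vanish. On large tori these are at most $Cs^{2}A$ conditions. For $|p|>s$ we have $(1+|p|^{2})^{-1}\le2(s^{2}+|p|^{2})^{-1}$. Projecting $\Phi=v+G\xi$ onto these modes and using (\ref{norm}) and (\ref{en}), we find
\[
\|\Phi\|\le s^{-1}\|\nabla v\|+2\|G_{s}\xi\|\le Cs^{-1}H[\Phi]^{1/2}.
\]
Therefore, however densely the axes are placed,
\begin{equation}
N(E)\le C(1+E),\qquad E\ge0.\label{high}
\end{equation}

Including the motion along the axes, the number of states per unit volume is
\begin{equation}
\mathcal N(\omega)=\frac{\omega h(\omega)}{\pi},\qquad h(\omega)=\int\big(1-E/\omega^{2}\big)_{+}^{1/2}\,dN(E).\label{h}
\end{equation}
The function $h$ is nondecreasing, and $h(\omega)\le N(\omega^{2})$. For a small energy $\theta$ we put
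\begin{equation}
L=\ln\frac1\theta,\qquad\delta=\frac{\ln L}{L},\qquad\nu_{*}=\frac{1}{2\sqrt3\,L^{2}}.\label{not}
\end{equation}
By (\ref{edge}) and (\ref{high}), in every medium
\begin{equation}
h(\omega)\le(1+C\delta)\nu_{*}\quad(\omega\le2\theta L^{3}),\qquad h(\omega)\le C(1+\omega^{2})\quad(\omega>0).\label{hup}
\end{equation}
Let $\Lambda_{\theta}$ be the lattice with $25K_{0}(a)=\theta^{2}/L^{4}$. It has $a=2L+O(\ln L)$ and $\nu=(1+O(\delta))\nu_{*}$. By (\ref{band}) and (\ref{inter}), for this lattice
\begin{equation}
h(\omega)\ge(1-L^{-2})\nu\quad(\omega\ge\theta/L),\qquad h(\omega)\le\nu+N_{0}(\omega^{2})\quad(\omega>0).\label{hlat}
\end{equation}
Taking $\theta=\omega$, we arrive at
\begin{equation}
\sup\mathcal N(\omega)=(1+O(\delta))\,\frac{\omega}{2\sqrt3\,\pi\ln^{2}(1/\omega)},\qquad\omega\to0.\label{supN}
\end{equation}

For comparison, (\ref{dense}) and (\ref{h}) give $\mathcal N(\omega)\to\omega^{3}/6\pi^{2}$ as $a\to0$. This is the law proposed in [$^{1}$]. The optimum (\ref{supN}) is larger by a factor of order $(\omega\ln\omega)^{-2}$.

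\subsubsection*{4. Bose-Einstein condensation}

As in [$^{1}$], the number of particles is conserved and antiparticles are not included. The excited states can hold at most the concentration
\[
n_{c}(T)=\int\frac{d\mathcal N(\omega)}{e^{(\omega-\omega_{0})/T}-1}.
\]
The critical temperature is the root of $n_{c}(T_{C})=n$, and we put $T_{C}=0$ if the integral diverges. Using $\omega_{0}\ge0$, integration by parts and $N\ge N_{0}$, we get
\begin{equation}
n_{c}(T)\ge\frac T\pi\int_{0}^{\infty}\frac{x\,h(Tx)\,dx}{4\sinh^{2}(x/2)}\ge
n_{0}(T)\equiv\int\frac{d^{3}k}{(2\pi)^{3}}\frac{1}{e^{\sqrt{1+k^{2}}/T}-1}.\label{nc}
\end{equation}
The first inequality is an equality when $\omega_{0}=0$. Define $T_{*}$ by $n_{0}(T_{*})=n$. Then $T_{C}\le T_{*}$ in every medium.

To see that this bound is exact, take a lattice with large $a$. Let $T$ be bounded and $T^{2}\ge25K_{0}(a)$. A transverse level $E$ contributes to $n_{c}$ with the weight
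\[
\varphi(E)=\int\frac{dk}{2\pi}\frac1{e^{\sqrt{k^{2}+E}/T}-1}.
\]
For $E\le T^{2}$ and $|k|\le T$ the Bose factor is $T/\sqrt{k^{2}+E}+O(1)$, while $|k|>T$ contributes $O(T)$. Hence $\varphi(E)=(T/2\pi)[\ln(T^{2}/E)+O(1)]$ for such $E$. By (\ref{band}) and the integrability of $\ln(1-\cos t)$, the zone average of $\ln E(p)$ is $-a+O(\ln a)$.

The higher bands lie in $E\ge1$, and by (\ref{inter}) their counting function is between $N_{0}-\nu$ and $N_{0}$. Their contribution is thus between $n_{0}-\nu\varphi(1)$ and $n_{0}$, where $\varphi(1)=O(T)$. Altogether,
\begin{equation}
n_{c}(T)=n_{0}(T)+\frac{T}{\sqrt3\,\pi a^{2}}\Big[a-2\ln\frac1T+O(\ln a)\Big].\label{nca}
\end{equation}
At fixed $T$ the second term vanishes as $a\to\infty$. Since $n_{0}$ is strictly increasing, \textit{at every concentration}
\begin{equation}
\sup T_{C}=\lim_{a\to\infty}T_{C}=T_{*}.\label{supT}
\end{equation}
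At low temperature $n_{0}=(T/2\pi)^{3/2}e^{-1/T}(1+O(T))$. In ordinary units, for $n/\kappa^{3}\to0$, this gives
\begin{equation}
\frac{mc^{2}}{T_{*}}=\ln\frac{\kappa^{3}}{n}-\frac32\ln\Big(2\pi\ln\frac{\kappa^{3}}{n}\Big)+o(1).
\end{equation}
The ratio of $T_{*}$ to the temperature in (\ref{old}) grows as $(\kappa^{3}/n)^{1/3}/\ln(\kappa^{3}/n)$. The mechanism is that of condensation on a bound state [$^{7,8}$], but at every finite $a$ the ground state is periodic and fills the whole volume.

The packing bound also limits $T_{C}$ from below in any medium with $\omega_{0}=0$. Put $\theta=T\to0$. By (\ref{edge}), the part $x\le1$ of the first integral in (\ref{nc}) is at most
\[
\frac{1+o(1)}{2\sqrt3}\int_{0}^{1}\frac{dx}{x\,(L+\ln(1/x))^{2}}=\frac{1+o(1)}{2\sqrt3\,L}.
\]
The rest is $O(L^{-2})$ by (\ref{hup}). So condensation occurs in every gapless medium, however disordered, and
\begin{equation}
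T_{C}\ge(2\sqrt3\,\pi+o(1))\,n\ln(1/n),\qquad n\to0.
\end{equation}
This is the correct order. By (\ref{nca}), the lattice with $a=4\ln(1/n)$ has $T_{C}=(8\sqrt3\,\pi+o(1))\,n\ln(1/n)$.

At fixed $T$, the bounds (\ref{edge}) and (\ref{high}) provide an integrable majorant in (\ref{nc}). For $a\to0$, Eq.~(\ref{dense}) therefore gives $n_{c}\to\zeta(3)T^{3}/\pi^{2}$, and $T_{C}$ tends to its value in (\ref{old}).

\subsubsection*{5. Thermodynamic functions}

In the condensed phase of a gapless medium the chemical potential is zero. Let $P$ be the pressure, and let $u$ and $c_{V}$ be the energy and heat capacity per unit volume. Each of $P/T$, $u/T$ and $c_{V}$ has the form
\[
\int g(\omega/T)\,d\mathcal N(\omega)=\frac T\pi\int_{0}^{\infty}\big(-xg'(x)\big)\,h(Tx)\,dx ,
\]
with $g=-\ln(1-e^{-x})$, $g=x/(e^{x}-1)$ and $g=x^{2}/(4\sinh^{2}(x/2))$, respectively. In each case $-xg'$ is positive, bounded and exponentially decreasing at infinity. Its integrals are $\pi^{2}/6$, $\pi^{2}/6$ and $\pi^{2}/3$.

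Take $\theta=T$. For an upper bound, split the integral at $x=2L^{3}$ and use (\ref{hup}). For a lower bound, take the lattice $\Lambda_{\theta}$, discard $x<1/L$ and use (\ref{hlat}). With relative errors $O(\delta)$ as $T\to0$, the result is
\begin{equation}
\sup P\simeq\sup u\simeq\frac{\pi T^{2}}{12\sqrt3\,\ln^{2}(1/T)},\qquad
\sup c_{V}\simeq\frac{\pi T}{6\sqrt3\,\ln^{2}(1/T)}.
\end{equation}
The count (\ref{old}) gives only $P,u\sim T^{4}$ and $c_{V}\sim T^{3}$.

\subsubsection*{6. Conductivity}

Following [$^{1}$], we now fill the same spectrum with fermions having two spin states. Let $F(\omega)=(e^{(\omega-\mu)/T}+1)^{-1}$. The collisionless kinetic formula for a field along the axes is
\[
\sigma=\frac{ie^{2}}{\Omega}D,\qquad D=2\int dN(E)\int\frac{dk}{2\pi}\,\big(-F'(\omega)\big)\frac{k^{2}}{\omega^{2}},
\]
and $\mu$ is fixed by $n=2\int F\,d\mathcal N$. Put $F_{0}=F(0)$, and let $\langle\cdot\rangle$ denote the average over $\omega>0$ with the probability density $-F'/F_{0}$. Changing $k$ to $\omega$ in $D$ and integrating by parts in $n$, we have
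\begin{equation}
D=\frac2\pi F_{0}\langle h\rangle,\qquad n=\frac2\pi F_{0}\langle\omega h\rangle,\label{av}
\end{equation}
\[
F_{0}\langle\omega\rangle=-T\ln(1-F_{0})=T\ln(1+e^{\mu/T}).
\]
In particular, $\langle\omega\rangle\ge\max(\mu,T)$. Since $F_{0}\ge\frac12\min(1,e^{\mu/T})$, we also have
\begin{equation}
-F'(\omega)/F_{0}\le(2/T)\,e^{(\mu_{+}-\omega)/T},\qquad\mu_{+}=\max(\mu,0).\label{tail}
\end{equation}
In this section we use (\ref{not}) with $\theta=n+T\to0$, and introduce
\[
D_{0}(\nu)=\frac{2\nu}{\pi}\Big[1-\exp\Big(-\frac{\pi n}{2\nu T}\Big)\Big].
\]
The function $D_{0}(\nu)$ increases and $D_{0}(\nu)/\nu$ decreases. A relative change $O(\delta)$ in $\nu$ thus causes a relative change $O(\delta)$ in $D_{0}$.

\textit{Upper bound.} Because $h$ is nondecreasing, Chebyshev's inequality gives $\langle\omega h\rangle\ge\langle\omega\rangle\langle h\rangle$. By (\ref{av}),
\[
n\ge D\langle\omega\rangle=-\frac2\pi\langle h\rangle\,T\ln(1-F_{0}).
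\]
It follows that $D\mu\le n$ and, on solving for $F_{0}$, that $D\le D_{0}(\langle h\rangle)$.

If $\mu\le\theta L^{3}$, then (\ref{hup}) and (\ref{tail}) show that $\omega>2\theta L^{3}$ contributes at most $Ce^{-L^{3}}$ to $\langle h\rangle$. Hence $\langle h\rangle\le(1+C\delta)\nu_{*}$. If $\mu>\theta L^{3}$, then $D\le n/(\theta L^{3})$. For large $L$ this is smaller than $D_{0}(\nu_{*})$, because
\[
D_{0}(\nu_{*})\ge\frac12\min\Big(\frac{2\nu_{*}}\pi,\frac nT\Big)\ge\frac{\nu_{*}n}{\pi\theta}.
\]
In both cases $D\le(1+C\delta)D_{0}(\nu_{*})$.

\textit{Lower bound.} Take the lattice $\Lambda_{\theta}$. Here $\mu\le\theta L^{3}$, since otherwise (\ref{hlat}) would give
\[
n\ge2F(\mu)\mathcal N(\mu)=\mu h(\mu)/\pi\ge\theta L^{3}\nu/2\pi>\theta .
\]
By (\ref{hlat}) and (\ref{tail}), $\langle\omega h\rangle\le\nu\langle\omega\rangle+Ce^{-1/(2T)}$. The last term is at most $CT^{2}\le C\theta\langle\omega\rangle$. With $\nu'=(1+1/L)\nu$, Eq.~(\ref{av}) therefore yields
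\begin{equation}
n\le\frac{2\nu'}{\pi}\,T\ln(1+e^{\mu/T}),\qquad\text{that is,}\qquad\frac{2\nu'}{\pi}F_{0}\ge D_{0}(\nu').\label{low}
\end{equation}
The first inequality in (\ref{hlat}) gives
\[
D\ge\frac{2\nu}{\pi}(1-L^{-2})\,F(\theta/L).
\]
If $T\ge\theta/2$, then $F(\theta/L)\ge e^{-2/L}F_{0}$. If $T<\theta/2$, then $n>\theta/2$ and (\ref{low}) forces $\mu\ge\theta L^{2}$, so that $F(\theta/L)\ge1-e^{-L^{2}}$. In both cases $D\ge(1-C/L)D_{0}(\nu')\ge(1-C\delta)D_{0}(\nu_{*})$.

The two bounds match. \textit{As $n+T\to0$, uniformly in the ratio $n/T$,}
\begin{equation}
\sup D=\frac{1+O(\ln L/L)}{\sqrt3\,\pi L^{2}}\Big[1-\exp\Big(-\frac{\sqrt3\,\pi nL^{2}}{T}\Big)\Big],\qquad L=\ln\frac1{n+T}.\label{supD}
\end{equation}
In ordinary units, with the classical value $\sigma_{cl}=ine^{2}/m\Omega$, the limiting cases are
\begin{equation}
\sup\frac{\sigma}{\sigma_{cl}}\simeq
\begin{cases}
\dfrac{\kappa^{3}/n}{\sqrt3\,\pi\ln^{2}(\kappa^{3}/n)}, & \dfrac{T}{mc^{2}}\ll\dfrac{n}{\kappa^{3}}\ln^{2}\dfrac{\kappa^{3}}n,\\[3ex]
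\dfrac{mc^{2}}{T}, & \dfrac{T}{mc^{2}}\gg\dfrac{n}{\kappa^{3}}\ln^{2}\dfrac{\kappa^{3}}n.
\end{cases}
\end{equation}

For $a\to0$, dominated convergence in (\ref{av}), with $h\to\omega^{2}/6\pi$, returns the conductivity (\ref{old}). Its enhancement factors are $(\kappa^{3}/3\pi^{2}n)^{1/3}$ and $mc^{2}/3T$. At low temperature the exponent $1/3$ is thus raised to $1$, up to the logarithm. The gain over (\ref{old}) is unbounded throughout the region $T\ll\hbar cn^{1/3}$, and it tends to $3$ for $T\gg\hbar cn^{1/3}$.

\subsubsection*{7. Conclusion}

The statistics proposed in [$^{1}$] has a self-adjoint realization as the dense limit of a lattice of singular axes at the threshold of stability. Dilute lattices give a much higher condensation temperature and conductivity. They approach the limits (\ref{supT}) and (\ref{supD}), which hold for all stable systems of parallel axes.

These statements concern an ideal gas and, for the conductivity, the kinetic model of [$^{1}$]. The lattices used require the exact tuning (\ref{tune}), and $T_{*}$ is approached only at very large spacing. We do not claim that these conditions can be met in a material. The Appendix shows that the upper bounds also hold for regular attractive wells, and treats spherical localization.

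\subsubsection*{Appendix}

Let $H=1-\triangle-U\ge0$ on a torus of dimension $d=2$ or $3$, with $U\ge0$ bounded. The bound on $U$ need not be uniform in the thermodynamic limit. For $\Phi\in W^{1,2}$ put $\xi=U\Phi$ and $v=\Phi-G\xi$, where $G=(1-\triangle)^{-1}$. Expanding the free part of the form gives
\[
H[\Phi]=\|\nabla v\|^{2}+\|v\|^{2}+\Big[\int U|\Phi|^{2}\,dx-(\xi,G\xi)\Big].
\]
Let $\psi>0$ be the ground state, and put $w=U\psi$ and $f=\Phi/\psi$, so that $\xi=wf$. Stability implies $\psi\ge Gw$. Since $\int U|\Phi|^{2}=\int w\psi|f|^{2}$, the bracket is at least
\[
\frac12\iint G_{\mathbb T}(x-y)\,w(x)w(y)\,|f(x)-f(y)|^{2}\,dx\,dy .
\]
This replaces (\ref{gs}), and Section 3 applies with integrals over cells in place of sums. For $d=2$ it gives (\ref{pack}) and (\ref{high}) unchanged. Also $N\ge N_{0}$, because $U\ge0$. All the upper bounds of Sections 3--6 therefore hold for arbitrary attractive wells that are uniform along $z$.

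For $d=3$ the kernels are $G=e^{-r}/4\pi r$ and $B=e^{-r}/8\pi$, and again $|\nabla\ln B|\le1$. Point centres, near which $\Phi\simeq\xi_{j}e^{-q_{j}r}/4\pi r$, are described by (\ref{form}) with $\Gamma_{jj}=(1-q_{j})/4\pi-\sum_{l\ne0}G(l)$. By Hales's theorem [$^{13}$], a set in $\mathbb R^{3}$ with mutual distances at least $R$ has density at most $\sqrt2/R^{3}$. The argument with $s=1$ now gives $N(G(R+1)/C)\le\sqrt2/R^{3}$, both for wells and for point centres.

For the converse, let $\Lambda$ be the triangular or face-centred cubic lattice with a large minimal distance $a$. Point centres tuned so that $\Gamma(0)=0$ have a lowest band of width $O(G(a))$, by the derivation of (\ref{band}).

For wells, let $U=t$ on the unit balls around the points of $\Lambda$, and $U=0$ elsewhere. Choose $t$ so that the lowest periodic eigenvalue is zero. Then $\psi=G(U\psi)$, and we normalize $U\psi$ to have integral $1$ over each ball. It follows that $\psi\ge G(2)$ on the balls. At distances $\operatorname{dist}(x,\Lambda)\ge2$,
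\[
\psi(x)\le\sum_{y\in\Lambda}G(|x-y|-1)\le C\,G(\operatorname{dist}(x,\Lambda)).
\]
Let $V_{y}$ be the Voronoi cell of $y$, and put $\chi_{y}(x)=\min\{1,\operatorname{dist}(x,\mathbb R^{d}\setminus V_{y})\}$. The functions $\chi_{y}\psi$ live on disjoint cells, and their norms are bounded below. Since $H\psi=0$, we have $H[\chi_{y}\psi]=\int\psi^{2}|\nabla\chi_{y}|^{2}$.

In the unit layer inside a face of $V_{0}$, with tangential coordinate $\eta$, we have $a/2-1+|\eta|^{2}/2a\le|x|\le a$. The number of faces is fixed, and $G(r)$ is comparable to $r^{(1-d)/2}e^{-r}$ for $r\ge1$. Hence
\[
H[\chi_{y}\psi]\le Ca^{1-d}e^{-a}\int_{\mathbb R^{d-1}}e^{-|\eta|^{2}/a}\,d\eta\le C\,G(a).
\]
So there is at least one eigenvalue per lattice point below $CG(a)$. For regular wells and for point centres alike, we conclude that
\begin{equation}
\sup N(\varepsilon)=\beta_{d}\Big[\ln\frac1\varepsilon-\frac{d-1}{2}\ln\ln\frac1\varepsilon+O(1)\Big]^{-d},\qquad\beta_{2}=\frac2{\sqrt3},\quad\beta_{3}=\sqrt2 .\label{gen}
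\end{equation}

For $d=3$ we have $E=\omega^{2}$, so the largest number of states below $\omega$ per unit volume is asymptotic to $\sqrt2/(8\ln^{3}(1/\omega))$. The count for a spherical cavity in [$^{1}$] is of order $\omega^{2}$.

Equation (\ref{gen}) is also a statement about Schr\"odinger operators. For bounded potentials in $d=2,3$, Bourgain and Klein [$^{14}$] bound the number of states per unit volume in an interval of length $\varepsilon$ by $C(\ln(1/\varepsilon))^{-(4-d)/8}$, with $C$ depending on the energy range and the bound on the potential. Equation (\ref{gen}) concerns only the bottom of the spectrum, but there it gives the optimal exponent and constant.

\subsubsection*{References}

\begin{enumerate}
\item A.~A.~Borghardt, V.~M.~Gokhfeld, D.~Ya.~Karpenko, On the statistical properties of localized solutions of Klein-Fock-Gordon equation, arXiv:cond-mat/0111130.
\item A.~Borghardt, D.~Karpenko, Thermodynamics of Bose-Einstein condensation of relativistic gas, arXiv:cond-mat/0012459.
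\item S.~Albeverio, F.~Gesztesy, R.~H{\o}egh-Krohn, H.~Holden, \textit{Solvable Models in Quantum Mechanics}, 2nd ed., AMS Chelsea, 2005.
\item R.~Carlone, M.~Correggi, R.~Figari, Two-dimensional time-dependent point interactions, arXiv:1601.02390.
\item D.~Cafiero, M.~Correggi, D.~Fermi, Homogenization of point interactions, arXiv:2603.21400.
\item P.~Exner, An optimization problem for finite point interaction families, arXiv:1906.01229.
\item P.~Giacconi, F.~Maltoni, R.~Soldati, Bose-Einstein condensation in the presence of an impurity, arXiv:cond-mat/0007395.
\item P.~Exner, V.~A.~Zagrebnov, Bose-Einstein condensation in geometrically deformed tubes, arXiv:cond-mat/0409612.
\item P.~Salas, F.~J.~Sevilla, M.~A.~Sol\'{\i}s, Boson gas in a periodic array of tubes, arXiv:1112.3412.
\item W.~Kirsch, B.~Simon, Comparison theorems for the gap of Schr\"odinger operators, J. Funct. Anal. \textbf{75}, 396 (1987).
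\item S.~Kondej, I.~Veseli\'c, Lower bounds on the lowest spectral gap of singular potential Hamiltonians, arXiv:math-ph/0605080.
\item L.~Fejes T\'oth, \textit{Lagerungen in der Ebene, auf der Kugel und im Raum}, Springer, 1953.
\item T.~C.~Hales, A proof of the Kepler conjecture, Ann. Math. \textbf{162}, 1065 (2005).
\item J.~Bourgain, A.~Klein, Bounds on the density of states for Schr\"odinger operators, arXiv:1112.1716.
\end{enumerate}

\end{document}
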